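\documentstyle[draft,aps]{revtex}
\begin{document}
\draft
\tightenlines
\def\sla#1{\rlap/#1}
\title{Model-Independent Limits on Higher Resonance Contamination \\
in Three-Point QCD Sum Rules for the $\pi NN$ Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We bound the contribution of states heavier than the pion to the
$\pi NN$ 3-point function without assuming anything about their
masses, decay constants or couplings to the nucleon. Positivity gives
an exact inequality between the nucleon pseudoscalar form factor and
the moments of an inclusive structure function, whose leading-twist
expansion we compute to ${\cal O}(\alpha_s)$. At this order the heavier
states must cancel at least $66\%$ of the pion pole for every $Q^2$
between $4$ and $20$ GeV$^2$. A contamination as small as $20\%$ would
require the expansion to be wrong by more than a factor of five. The
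leading short-distance term, on which the published sum rules rest,
behaves differently: its contamination is positive and vanishes in the
chiral limit, to all orders in $\alpha_s$. In the isospin-violating
case we obtain the contamination of this term in closed form. The
result singles out the octet interpolating field at leading chiral
order, and leads to a sum rule that is independent of the choice of field.
\end{abstract}

\section{Introduction}

A QCD sum rule\cite{svz} compares two representations of a correlator,
one given by the operator product expansion (OPE) and the other by a
sum over hadrons. The comparison determines the properties of a single
hadron only if that hadron can be isolated at momenta where the OPE
applies. In a 2-point function this is helped by the Borel transform
and by the positivity of the spectral function. A 3-point function
offers less control, since its spectral functions have no definite sign
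and one of its channels is often left untransformed.

The $\pi NN$ couplings are the standard example. The 3-point function
method\cite{rry,mh} starts from
\begin{equation}
\Gamma_N(p_1,p_2)=\int d^4y_1\,d^4y_2\,e^{ip_1y_1-ip_2y_2}
\langle 0\vert{\rm T}\,\chi_N(y_1)P(0)\bar\chi_N(y_2)\vert 0\rangle ,
\label{three}
\end{equation}
where $\chi_p=\epsilon_{abc}(u^{aT}C\gamma_\mu u^b)\gamma_5\gamma^\mu d^c$
is the Ioffe current, $\chi_n$ follows from $u\leftrightarrow d$, and
\begin{equation}
P=\sum_f c_fP_f,\qquad P_f=\bar q_f i\gamma_5q_f .
\end{equation}
With $q=p_1-p_2$ and $Q^2=-q^2$, the $1/Q^2$ term in the OPE of the
structure $\sla q\gamma_5$ is identified with the pion pole. The 2-point
function method\cite{rry,bk,klo,sl} instead takes the matrix element of
$\chi_N\bar\chi_N$ between the vacuum and a pion, so that no other
meson can contribute.

The residue of Eq.~(\ref{three}) at the nucleon double pole is
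proportional to the form factor defined by
\begin{equation}
\langle N(p')\vert P\vert N(p)\rangle=G_P(Q^2)\,\bar u(p')i\gamma_5u(p).
\end{equation}
For the proton, with $P=P_u-P_d$ and $m_u=m_d=\hat m$, we write
\begin{equation}
G_P=G_\pi\,[1+r(Q^2)],\qquad
G_\pi=\frac{f_\pi m_\pi^2}{\hat m}\,\frac{g_{\pi NN}}{Q^2+m_\pi^2}.
\label{rdef}
\end{equation}
The contamination $r$ collects all heavier states. A narrow resonance
$\pi'$ contributes
\begin{equation}
r_{\pi'}=\frac{g_{\pi'NN}}{g_{\pi NN}}\,
\frac{f_{\pi'}m_{\pi'}^2}{f_\pi m_\pi^2}\,
\frac{Q^2+m_\pi^2}{Q^2+m_{\pi'}^2}.
\label{rres}
\end{equation}

Birse and Krippa\cite{bk} warned that such terms cannot be separated
from the pion, and Meissner and Henley\cite{mh} remarked that an
estimate would require the couplings $g_{\pi'NN}$. Maltman\cite{km}
argued, from model spectral functions and the flavor breaking of the
condensates, that the remaining factors in Eq.~(\ref{rres}) are of
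order one. This leaves open the sign of $r$, and allows it to be small
if the $g_{\pi'NN}$ are small or the resonances cancel. Maltman also
found that the isospin-violating sum rule of Ref.~\cite{mh} depends
strongly on the choice of $P$, and concluded that no choice can be
shown to be uncontaminated.

The form factor itself has been estimated from a double Borel sum
rule\cite{tm}, and has now been computed on the lattice for $Q^2$ up
to about $1$ GeV$^2$\cite{etmc}. The closest recent work is that of
Ruiz Arriola and Sanchez-Puertas\cite{rs}. They find
$G_P\sim\alpha_s^2/Q^4$ asymptotically, so that $r\to-1$, and derive
superconvergence relations. These do not say at what $Q^2$ the
cancellation sets in, and at finite $Q^2$ they use a resonance and
Regge model.

In this paper we bound $r$ at finite $Q^2$ without such a model. We
use the fact that an elastic contribution cannot exceed the inclusive
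sum containing it. This idea is familiar from electromagnetic
structure functions\cite{dyw,nacht,dgp} and heavy quark
decays\cite{bsuv}. Nucleon matrix elements of two currents have also
been used to estimate axial and pseudoscalar charges at zero momentum
transfer\cite{nsk}. We know of no earlier use of them to bound $G_P$.
Section II derives the inequality and its OPE. Section III evaluates it,
and then determines how much of the contamination reaches the term
that the sum rules actually keep. Section IV solves the latter problem
in the isospin-violating case. Electromagnetism is neglected throughout.

\section{A Bound on the Pseudoscalar Form Factor}

For spacelike $q$ and $x=Q^2/2p\cdot q$, define
\begin{equation}
W(x,Q^2)=\frac1{4\pi}\sum_{\rm spin}\sum_X(2\pi)^4\delta^4(p+q-p_X)
\,\vert\langle X\vert P(0)\vert N(p)\rangle\vert^2 ,
\end{equation}
and its Nachtmann moments\cite{nacht}
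\begin{equation}
{\cal M}_n(Q^2)=\int_0^1\frac{dx}{x^2}\,\xi^{n+1}\,W(x,Q^2),\qquad
\xi=\frac{2x}{1+\sqrt{1+4M_N^2x^2/Q^2}} ,
\end{equation}
with the elastic peak at $x=1$ included. Let $\xi_0$ be the value of
$\xi$ at $x=1$. Then, for every $Q^2>0$, every real choice of the $c_f$
and every even $n\geq2$,
\begin{equation}
G_P^2(Q^2)\leq\frac{{\cal M}_n(Q^2)}{\xi_0^{\,n+1}} .
\label{exact}
\end{equation}
Moreover, the right side decreases with $n$ and converges to the left side.

To see this, separate the term $X=N$. Its spin average is
$\frac12\sum\vert\bar u(p')i\gamma_5u(p)\vert^2=Q^2$, and its phase
space is $2\pi\delta(2p\cdot q-Q^2)$. Hence
\begin{equation}
W=G_P^2\,\delta(1-x)+W_{\rm inel},
\end{equation}
where $W_{\rm inel}\geq0$ is supported at $x<1$. It follows that
\begin{equation}
\frac{{\cal M}_n}{\xi_0^{\,n+1}}=G_P^2+
\int_0^1\frac{dx}{x^2}\left(\frac{\xi}{\xi_0}\right)^{n+1}W_{\rm inel}.
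\end{equation}
Since $\xi<\xi_0$ for $x<1$, the integral is non-negative and
decreases to zero as $n\to\infty$.

The inequality is useful because ${\cal M}_n$ has an OPE. Let $T$ be
the connected, spin-averaged amplitude
$i\int d^4y\,e^{iqy}\langle N\vert{\rm T}P(y)P(0)\vert N\rangle$. It is
even in $\omega=2p\cdot q/Q^2$ and has ${\rm Im}\,T=\pi W$. We use the
usual once-subtracted dispersion relation at fixed $Q^2$,
\begin{equation}
T=T_0(Q^2)+\int_0^1\frac{dx}{x}\,W
\left[\frac1{1-x\omega}+\frac1{1+x\omega}-2\right].
\end{equation}
For Euclidean $q$ put $\omega=2i(M_N/Q)\cos\vartheta$. The generating
function of the Chebyshev polynomials $U_n$, together with
$x=\xi/(1-M_N^2\xi^2/Q^2)$, gives
\begin{equation}
\frac1{1-x\omega}=\frac\xi x\sum_{n\geq0}
\left(\frac{iM_N\xi}{Q}\right)^nU_n(\cos\vartheta).
\end{equation}
Therefore
\begin{equation}
T=T_0'(Q^2)+2\sum_{n=2,4,\ldots}
\left(\frac{iM_N}{Q}\right)^nU_n(\cos\vartheta)\,{\cal M}_n .
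\end{equation}
The factor $(iM_N/Q)^nU_n$ is the contraction of $n$ vectors $2q/Q^2$
with the symmetric traceless product of $n$ vectors $p$. Thus
${\cal M}_n$ receives contributions only from operators of spin $n$,
and contains no kinematic target mass corrections. With all operators
renormalized in the $\overline{MS}$ scheme at $\mu=Q$, and
$a=\alpha_s/4\pi$,
\begin{equation}
{\cal M}_n=\sum_fc_f^2\left[(1+aC_n^q)A_n^f+aC_n^gA_n^g\right]
+{\cal O}(a^2)+{\cal O}(\Lambda^2/Q^2).
\label{ope}
\end{equation}
Here $A_n^f=\int_0^1dx\,x^{n-1}(q_f+\bar q_f)$ and
$A_n^g=\int_0^1dx\,x^{n-1}g$ are moments of the ordinary unpolarized
parton distributions. The normalization follows from the free quark
result $W=c_f^2\delta(1-x)$.

Radiative corrections are large in pseudoscalar channels, so we
compute $C_n^q$ and $C_n^g$, following the method of Ref.~\cite{aem}
in $4-2\varepsilon$ dimensions. At this order both densities lie on
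one massless quark line, and their $\gamma_5$ matrices cancel.
For $P(q)+{\rm quark}(k)\to{\rm quark}(k')+{\rm gluon}(l)$, let
$s=(k+q)^2$, $t=(k-l)^2$ and $u=(k-k')^2$. The two squared diagrams and
their interference give the averaged square
\begin{eqnarray}
\overline{\vert A\vert^2}&=&\frac{2g_s^2C_F}{-st}
\left[(1-\varepsilon)(s^2+t^2)+2(s+Q^2)(t+Q^2)-2\varepsilon st\right]
\nonumber\\
&=&2g_s^2C_F\,\frac{Q^4+u^2-\varepsilon(s+t)^2}{-st}.
\label{real}
\end{eqnarray}
Put $s=Q^2(1-z)/z$, $t=-Q^2v/z$ and $u=-Q^2(1-v)/z$. The two-body phase
space is
\begin{equation}
d\Phi_2=\frac{(4\pi/s)^\varepsilon}{8\pi\Gamma(1-\varepsilon)}
\,[v(1-v)]^{-\varepsilon}dv ,\qquad 0<v<1 .
\end{equation}
The contribution $(2\pi)^{-1}\int d\Phi_2\,\overline{\vert A\vert^2}$
to the partonic $W$ is a sum of Beta functions, and equals
\begin{equation}
2aC_FN_\varepsilon\,\frac{z^\varepsilon}{(1-z)^{1+\varepsilon}}
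\left[-\frac{1+z^2}{\varepsilon}+(1-z)^2
-\frac{3+\varepsilon-4\varepsilon(1-z)}{2(1-2\varepsilon)}\right],
\label{realint}
\end{equation}
where $N_\varepsilon=(4\pi)^\varepsilon\Gamma(1-\varepsilon)/\Gamma(1-2\varepsilon)$.
The known one-loop scalar vertex\cite{gk} adds
\begin{equation}
2aC_FN_\varepsilon\left[-\frac2{\varepsilon^2}-\frac3\varepsilon
-2-\frac{\pi^2}3\right]\delta(1-z),
\end{equation}
in which $-3/\varepsilon$ is the counterterm of $P$. In
Eq.~(\ref{realint}) we use
\begin{equation}
(1-z)^{-1-\varepsilon}=-\frac{\delta(1-z)}{\varepsilon}
+\left[\frac1{1-z}\right]_+
-\varepsilon\left[\frac{\ln(1-z)}{1-z}\right]_++{\cal O}(\varepsilon^2).
\end{equation}
The double poles cancel. The single pole is proportional to
$(1+z^2)/(1-z)_++\frac32\delta(1-z)$, the quark splitting function, as
factorization requires. Removing it leaves
\begin{eqnarray}
C^q(z)=2C_F\Biggl\{&&(1+z^2)\left[\frac{\ln(1-z)}{1-z}\right]_+
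-\frac32\left[\frac1{1-z}\right]_+-\frac{1+z^2}{1-z}\ln z\nonumber\\
&&+\,1-z+\left(\frac32-\frac{\pi^2}3\right)\delta(1-z)\Biggr\}.
\end{eqnarray}
For an incoming gluon, crossing Eq.~(\ref{real}) gives
\begin{equation}
\overline{\vert A\vert^2}=\frac{g_s^2}{1-\varepsilon}\,
\frac{z^2+(1-z)^2-\varepsilon}{v(1-v)} .
\end{equation}
The same integration and subtraction yield, for each flavor,
\begin{equation}
C^g(z)=2\left[z^2+(1-z)^2\right]\ln\frac{1-z}{z}+4z(1-z).
\end{equation}
With $S_k(n)=\sum_{j=1}^nj^{-k}$, the moments $\int_0^1dz\,z^{n-1}C(z)$ are
\begin{eqnarray}
C_n^q&=&C_F\left[2S_1^2(n)-2S_2(n)+3S_1(n)-\frac{2S_1(n)}{n(n+1)}
-\frac1n-\frac2{n+1}+\frac2{n^2}+3\right],\\
C_n^g&=&-\,\frac{2\left[(n^2+n+2)S_1(n-1)-2\right]}{n(n+1)(n+2)} .
\end{eqnarray}
For $n=2,4,6,8$ one has $C_n^q=11.11,\ 19.13,\ 25.14,\ 29.97$. Since
$C_n^g<0$ for all $n\geq2$, omitting the gluon term can only weaken an
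upper bound, and we omit it.

\section{The Isospin-Conserving Analysis}

Take $P=P_u-P_d$ and set $A_n=A_n^u+A_n^d$. Let $K$ be the ratio of the
exact ${\cal M}_n$ to the terms displayed in Eq.~(\ref{ope}), so that
$K=1+{\cal O}(a^2)+{\cal O}(\Lambda^2/Q^2)$.
Equations (\ref{rdef}), (\ref{exact}) and (\ref{ope}) give our main result,
\begin{equation}
\vert1+r(Q^2)\vert\leq\sqrt K\,b_n(Q^2),\qquad
b_n=\frac{\hat m\,(Q^2+m_\pi^2)}{f_\pi m_\pi^2\,g_{\pi NN}}
\left[\frac{(1+aC_n^q)A_n}{\xi_0^{\,n+1}}\right]^{1/2}.
\label{main}
\end{equation}
No property of any excited meson appears. Wherever $\sqrt K\,b_n<1$,
the heavier states necessarily interfere destructively with the pion.

We use $f_\pi=92.2$ MeV, $m_\pi=135$ MeV, $M_N=939$ MeV and
$g_{\pi NN}=13.2$. At $\mu=2$ GeV we take $\alpha_s=0.30$ and
$\hat m=3.4$ MeV\cite{flag}. At the same scale, global fits give
$A_2\simeq0.55$\cite{lin}, and the NNLO parametrization of
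Ref.~\cite{bbg} gives valence contributions of $0.044$, $0.0095$ and
$0.0029$ to $A_4$, $A_6$ and $A_8$. Antiquarks add a few percent to
these. To cover this and the fit errors we adopt the larger values
\begin{equation}
A_2=0.60,\qquad A_4=0.050,\qquad A_6=0.011,\qquad A_8=0.0035 .
\end{equation}
All of $\hat m$, $\alpha_s$ and $A_n$ decrease as $\mu$ grows. Using
their values at $2$ GeV for every $Q^2\geq4$ GeV$^2$ therefore
overestimates $b_n$. At $Q^2=2$ GeV$^2$ we use $\hat m=3.9$ MeV,
$\alpha_s=0.38$ and $A_2=0.60$. Power corrections grow roughly as
$n\Lambda^2/Q^2$\cite{dgp}, so we admit only $n\leq Q^2/(1\ {\rm GeV}^2)$.
The results are as follows. The last column is $(0.8/b_n)^2$, the
smallest $K$ that would allow $\vert r\vert\leq0.2$.
\begin{center}
\begin{tabular}{ccccc}
\hline
$Q^2$ (GeV$^2$) & $n$ & $\xi_0$ & $b_n$ & $K$ required\\
\hline
2 & 2 & 0.751 & 0.49 & 2.7\\
4 & 4 & 0.843 & 0.26 & 9.9\\
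6 & 4 & 0.885 & 0.34 & 5.6\\
6 & 6 & 0.885 & 0.19 & 18\\
10 & 6 & 0.925 & 0.27 & 8.9\\
10 & 8 & 0.925 & 0.17 & 22\\
20 & 8 & 0.959 & 0.29 & 7.8\\
\hline
\end{tabular}
\end{center}

These entries also control the intervals between them. With
$\rho=(1+4M_N^2/Q^2)^{1/2}$, one has
$d\ln\xi_0/d\ln Q^2=(\rho-1)/2\rho<M_N^2/Q^2$. At fixed inputs, $b_n$
therefore increases with $Q^2$ in the admitted range. Using $n=4$, $6$
and $8$ on the intervals $[4,6]$, $[6,10]$ and $[10,20]$ GeV$^2$, we find
\begin{equation}
-1-0.34\sqrt K\leq r(Q^2)\leq-1+0.34\sqrt K ,\qquad
4\ {\rm GeV}^2\leq Q^2\leq20\ {\rm GeV}^2 .
\label{uniform}
\end{equation}

For $K=1$, at least $66\%$ of the pion pole is canceled throughout
this range. As in any application of a truncated OPE, we have no
rigorous bound on $K$. Higher orders are large and positive in the
corresponding vacuum correlator\cite{bck}, so a value above one is to
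be expected. Even for $K=2$, however, more than half of the pole is
canceled. Pion dominance to $20\%$ anywhere in the range requires
$K>5$. It can thus be maintained only by giving up the OPE in this
channel, at momenta well above those at which the sum rules use it.
We make no claim below $2$ GeV$^2$.

The bound is also strong enough to test models. A single $\pi(1300)$,
with its residue adjusted to cancel the $1/Q^2$ term, gives
$1+r=(m_{\pi'}^2-m_\pi^2)/(m_{\pi'}^2+Q^2)$. This is $0.29$ at
$4$ GeV$^2$ and $0.14$ at $10$ GeV$^2$, to be compared with
$b_n=0.26$ and $0.17$.

It may now seem surprising that the 3-point sum rule gives a reasonable
value of $g_{\pi NN}$. The explanation is that it does not use
$G_P(Q^2)$. It uses the term of Eq.~(\ref{three}) that leads at large
nucleon virtuality, and we will show that chiral symmetry protects
this term.

Set $p=(p_1+p_2)/2$ with $p\cdot q=0$, and let $B_N(p^2,Q^2)$ be the
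coefficient of $\sla q\gamma_5$ in $\Gamma_N$. For $-p^2\to\infty$ at
fixed $q$, expand $\chi_N\bar\chi_N$ in local operators. The region in
which $P$ also lies at short distance gives polynomials in $q$, which
have no meson singularities. Elsewhere, the operators of lowest
dimension that correlate with $P$ are the $P_f$ and the axial currents
$J^f_\mu=\bar q_f\gamma_\mu\gamma_5q_f$. By chirality, the $P_f$
contribute to $\sla q\gamma_5$ only with an extra quark mass and
derivative, and hence at a lower power of $p^2$. The leading term is
therefore a linear combination of the functions $\Pi^f$ defined by
\begin{equation}
i\int d^4y\,e^{iqy}\langle0\vert{\rm T}J^f_\mu(y)P(0)\vert0\rangle
=iq_\mu\Pi^f(Q^2),
\end{equation}
with coefficients that depend only on $p^2$. Up to a subtraction constant,
\begin{equation}
\Pi^f=\sum_M\frac{f^f_M\,h_M}{m_M^2+Q^2},\qquad
\langle0\vert J^f_\mu\vert M\rangle=iq_\mu f^f_M,\qquad
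h_M=\langle M\vert P\vert0\rangle ,
\label{spec}
\end{equation}
where the sum includes the continuum.

In the isospin limit only $\Pi^u-\Pi^d$ occurs. The axial Ward
identity gives
\begin{equation}
f_M^u-f_M^d\equiv2f_M=\frac{2\hat m\,h_M}{m_M^2} .
\label{ward}
\end{equation}
The Wilson coefficient is the same for every state, and cancels from
the ratio of a heavy state to the pion. To all orders in $\alpha_s$,
that ratio is
\begin{equation}
\tilde r_M=\frac{f_M^2m_M^2}{f_\pi^2m_\pi^2}\,
\frac{Q^2+m_\pi^2}{Q^2+m_M^2}\geq0 .
\label{rtilde}
\end{equation}
Since $h_M$ is finite in the chiral limit, $f_M={\cal O}(\hat m)$ and
$\tilde r_M={\cal O}(\hat m)$. At $\hat m=0$, current conservation
confines the spectral function of $\Pi^u-\Pi^d$ to $q^2=0$, so the
identification of the $1/Q^2$ term with the pion is exact.

Equation (\ref{rtilde}) differs from Eq.~(\ref{rres}) in having
$f_{\pi'}/f_\pi$ in place of $g_{\pi'NN}/g_{\pi NN}$. With the values
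$f_{\pi(1300)}=2.2$ MeV and $f_{\pi(1800)}=1.0$ MeV used in
Ref.~\cite{km}, these two resonances supply $7\%$ of the pion's $1/Q^2$
coefficient, and $2.5\%$ of its contribution at $Q^2=1$ GeV$^2$. The
estimate of order one in Ref.~\cite{km} thus does not apply to the
leading term.

There is no conflict with Eq.~(\ref{uniform}). The nucleon double pole
involves all powers of $1/p^2$, and nothing suppresses the coupling of
excited pions to higher operators such as
$\bar q\tilde G_{\mu\nu}\gamma^\nu q$. The 3-point sum rule is
justified at leading power, where it reproduces the leading term of
the 2-point sum rule. The justification does not extend to the higher
condensates.

\section{The Isospin-Violating Analysis}

Let $\delta g=g_{\pi^0nn}-g_{\pi^0pp}$, with both couplings positive,
and work to first order in $m_d-m_u$. The interpolating fields that do
not couple to the $\eta$ form the family\cite{km,mw}
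\begin{equation}
P(\alpha)=P_u-P_d+\epsilon(\alpha)\left[\alpha(P_u+P_d)+(1+\alpha)P_s\right].
\end{equation}
At leading chiral order $\epsilon(\alpha)=-\sqrt3\,\theta_0$, where
$\theta_0=\sqrt3(m_d-m_u)/4(m_s-\hat m)$. Write
$\kappa=\alpha\epsilon(\alpha)$ and
$\gamma=\langle\bar dd\rangle/\langle\bar uu\rangle-1$. The sum rule of
Ref.~\cite{mh}, as extended to general $\alpha$ in Ref.~\cite{km}, is
\begin{equation}
-\frac{\delta g}{g_{\pi NN}}-\frac{\delta\lambda_N^2}{\lambda_N^2}
-\frac{\delta M_N}{M_N}\left(1-\frac{2M_N^2}{M_B^2}\right)
=\frac43\kappa-\frac23\gamma .
\label{mhsr}
\end{equation}
Here $M_B$ is the Borel mass, $\lambda_N$ is the coupling of $\chi_N$
to the nucleon, and $\delta$ denotes a neutron-proton difference.

No member of the family restores pion dominance at the nucleon double
pole. Equation (\ref{exact}) holds for the proton and the neutron
separately, for any $c_f$, and $\sum_fc_f^2A_n^f$ changes only at
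relative order $\kappa$. For $\vert\alpha\vert\leq1$, the bounds of
Section III therefore change by at most a few percent.

The contamination of Eq.~(\ref{mhsr}) itself can be found explicitly.
We will show that the pion contribution to its right side is
$\frac43\zeta$, where
\begin{equation}
\zeta=\frac{f^u_{\pi^0}+f^d_{\pi^0}}{f^u_{\pi^0}-f^d_{\pi^0}}
\end{equation}
is the ratio of the isoscalar and isovector axial decay constants of
the physical $\pi^0$. The error made by including all other states is then
\begin{equation}
\Delta(\alpha)=\frac43\left[\kappa(\alpha)-\frac\gamma2-\zeta\right].
\label{delta}
\end{equation}

We need the flavor structure of the leading term at tree level, the
order at which Eq.~(\ref{mhsr}) was derived. Wick's theorem gives
\begin{equation}
{\rm T}\chi_p(y)\bar\chi_p(0)\propto\gamma^\mu S_d\gamma^\nu\,
{\rm tr}\left[\gamma_\mu S_u\gamma_\nu CS_u^TC^{-1}\right].
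\end{equation}
Put $S_f=\sigma\sla y+\sla w_f\gamma_5$. Here $\sigma\propto1/y^4$
gives the free propagator, and $w_f$, the axial part of an
uncontracted quark pair, is $J^f$ times a flavor-independent constant.
Then $CS_u^TC^{-1}=-\sigma\sla y+\sla w_u\gamma_5$. To first order in
$w_u$ the trace is, up to an overall sign,
\begin{equation}
4\sigma^2(2y_\mu y_\nu-g_{\mu\nu}y^2)
+2\sigma\,{\rm tr}[\gamma_\mu\sla w_u\gamma_\nu\sla y\gamma_5].
\end{equation}
Using
$\gamma^\mu{\rm tr}[\gamma_\mu\sla w\gamma_\nu\sla y\gamma_5]
=2(\sla w\gamma_\nu\sla y-\sla y\gamma_\nu\sla w)\gamma_5$,
the terms of the product linear in $w_f$ are
\begin{equation}
16\sigma^2\left[y^2\sla w_u-(w_u\cdot y+w_d\cdot y)\,\sla y\right]\gamma_5 .
\end{equation}
Now
$y_\mu y_\nu/y^8=g_{\mu\nu}/6y^6+\partial_\mu\partial_\nu y^{-4}/24$.
The derivative term transforms into a multiple of $\sla p\gamma_5$.
The rest is proportional to $\frac16(5\sla w_u-\sla w_d)\gamma_5/y^6$.
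With a common constant of proportionality, the leading terms are therefore
\begin{equation}
B_p\propto(5\Pi^u-\Pi^d)\,p^2\ln(-p^2),\qquad
B_n\propto(5\Pi^d-\Pi^u)\,p^2\ln(-p^2),
\end{equation}
and hence
\begin{equation}
\frac{B_p+B_n}{\frac12(B_p-B_n)}=\frac43\,\frac{\Pi^u+\Pi^d}{\Pi^u-\Pi^d}.
\label{ratio}
\end{equation}

The quark condensate term of $\Pi^f$ is
$-2c_f\langle\bar q_fq_f\rangle/Q^2$. Inserting it, with
$c_u=1+\kappa$ and $c_d=-1+\kappa$, reproduces the coefficients
$\frac56$ and $\frac16$ of Ref.~\cite{mh} and turns Eq.~(\ref{ratio})
into $\frac43\kappa-\frac23\gamma$. This identifies the term used in
Eq.~(\ref{mhsr}). The left side of that equation, however, is the ratio
of the residues at the pion pole. By Eq.~(\ref{spec}), the residue of
$\Pi^f$ there is $f^f_{\pi^0}h_{\pi^0}$. All dependence on $\alpha$
is in $h_{\pi^0}$, which cancels from Eq.~(\ref{ratio}) and leaves
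$\frac43\zeta$. This proves Eq.~(\ref{delta}). Replacing the right side
of Eq.~(\ref{mhsr}) by $\frac43\zeta$ gives a sum rule that is
independent of $\alpha$ and contains no higher meson.

It remains to evaluate $\zeta$. Let $F^8_M$ and $F^0_M$ be the decay
constants of the currents $(J^u+J^d-2J^s)/2\sqrt3$ and
$(J^u+J^d+J^s)/\sqrt6$. Then
\begin{equation}
\zeta=\frac1{\sqrt3}\frac{F^8_{\pi^0}}{f_\pi}
+\sqrt{\frac23}\,\frac{F^0_{\pi^0}}{f_\pi}.
\end{equation}
Scale all three quark masses to zero at fixed ratios. In this limit
$F^8_{\pi^0}/f_\pi\to\theta_0$\cite{gl}, while $F^0_{\pi^0}$ and
$\gamma$ vanish by $SU(3)$ symmetry. Since
$\kappa\to-\sqrt3\,\alpha\theta_0$,
\begin{equation}
\Delta(\alpha)\to-\frac{4\theta_0}{\sqrt3}\left(\alpha+\frac13\right).
\end{equation}
Exactly one member of the family is therefore uncontaminated at
leading chiral order. It is $\alpha=-1/3$, the pure octet field chosen
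by Meissner and Henley. It need not decouple from the $\eta'$, and
Ref.~\cite{km} shows that it does not. What matters is that the
$\eta'$ contribution vanishes with the quark masses, while $\theta_0$
stays finite.

At the next order $F^8_{\pi^0}=\epsilon_1f_\pi$, in the notation of
Ref.~\cite{gl}. For the singlet we adapt the $SU(3)$ argument applied
to the $\eta'$ in Ref.~\cite{km}. To first order in the quark mass
matrix $m_q$, the singlet decay constant of an octet meson with flavor
matrix $\lambda$ is proportional to ${\rm tr}(\lambda m_q)$. There is
no chiral loop at this order, because the singlet current does not
couple to the octet at lowest order. The $\pi^0$ has
$\lambda=\lambda_3+\theta_0\lambda_8$, and
${\rm tr}(\lambda_3m_q)=2\theta_0\,{\rm tr}(\lambda_8m_q)$. Hence
$F^0_{\pi^0}=3\theta_0F^0_\eta$ and
\begin{equation}
\zeta=\frac{\epsilon_1}{\sqrt3}+\sqrt6\,\theta_0\frac{F^0_\eta}{f_\pi}.
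\end{equation}
A phenomenological treatment of such decay constants is given in
Ref.~\cite{kroll}.

We take $\theta_0=1.0\times10^{-2}$ and
$\epsilon_1=1.37\times10^{-2}$\cite{gl}. The lattice singlet decay
constant and mixing angle\cite{bali} correspond to
$F^0_\eta=14\pm3$ MeV. These give $\zeta\simeq1.16\times10^{-2}$.
With the one-loop values $\kappa(-1/3)=1.27\,\theta_0/\sqrt3$ and
$\kappa(-1)=1.21\sqrt3\,\theta_0$\cite{km}, and the range
$0.002<-\gamma<0.010$ of Ref.~\cite{mh}, we obtain
\begin{equation}
10^2\Delta(\alpha)\simeq\left\{
\begin{array}{ll}
-1.4\ \ {\rm to}\ -0.9,\qquad&\alpha=0,\\
-0.4\ \ {\rm to}\ +0.1,&\alpha=-1/3,\\
+1.4\ \ {\rm to}\ +1.9,&\alpha=-1.
\end{array}\right.
\end{equation}
The spread in $\alpha$ is the one found in Ref.~\cite{km}, and we can
now say where in it the pion contribution lies. These numbers are
estimates, since the chiral correction doubles the leading value of
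$\zeta$. Equation (\ref{delta}) does not rely on the chiral expansion,
and $\zeta$ could be computed directly on the lattice. We quote no new
value of $\delta g$, because the uncertainties of the nucleon channel
are untouched by our argument.

\section{Conclusions}

We have bounded the higher resonance contamination of the $\pi NN$
3-point function without knowing the couplings of the resonances. At
the nucleon double pole it obeys the exact inequality (\ref{exact}).
With the OPE evaluated to ${\cal O}(\alpha_s)$, it is destructive and
amounts to at least $66\%$ of the pion pole between $4$ and $20$
GeV$^2$. It remains above one half if the calculated moments are doubled.

In the leading short-distance term the contamination has the opposite
sign and is of the order of the light quark mass, which explains why
the lowest order sum rule could succeed. For the isospin-violating
coupling it is given by Eq.~(\ref{delta}), and can be removed once one
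decay constant of the $\pi^0$ is known.

\end{document}
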